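# Optimization with Heavy-Ball Momentum: Sharp Rates for Constant Damping and Full Acceleration for Decreasing Damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the heavy-ball method converges when the initial error and the higher derivatives of the objective function are bounded. For constant parameters, we identify the least damping that guarantees convergence, and from it the optimal rate, up to absolute constants. One formula covers Hölder, Gevrey, and analytic objectives. If the Hessian has $r$ bounded derivatives, the optimal dependence on the condition number is $\kappa^{1/2+1/(2r+2)}$, and the lower bound holds in one dimension for trajectories that start at rest. We then show that decreasing the damping removes this loss. For convex objectives with a Lipschitz Hessian and a bounded initial distance, the heavy-ball method with a fixed step size attains Nesterov's rates, $\mathcal O(1/k^2)$ and $\mathcal O(\sqrt\kappa\log(1/\varepsilon))$.

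## 1 Introduction

Momentum is a standard ingredient of large-scale optimization. Its simplest form is the heavy-ball method of Polyak (1964),
$$q_{k+1}=q_k+\beta_k(q_k-q_{k-1})-\gamma\nabla f(q_k).\tag{1}$$
On quadratics with condition number $\kappa$, it reduces the error by a constant factor every $\mathcal O(\sqrt\kappa)$ iterations, as does the method of Nesterov (1983). For other objectives its behavior is much more delicate.

Muehlebach and Jordan (2021, Propositions 9–11) analyzed (1) as a damped symplectic integrator. They concluded that a damping of order $1/\sqrt\kappa$ gives the accelerated rate on a fixed set of initial conditions, with a step size independent of $\kappa$. Their conclusion neglects exponentially small terms and allows a prefactor that depends on $f$. This article removes both qualifications. For constant damping we find exactly how much of the acceleration survives, and for decreasing damping we recover all of it.

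The main results are Propositions 4 and 5. They can be summarized as follows.

- For constant parameters, convergence is governed by an explicit function $\Omega(T)$ of the time step $T=\sqrt\gamma$ and the derivative bounds. Damping above $\Omega(KT)$ guarantees convergence to stationarity, even without convexity. Damping below $\Omega(cT)$ fails on a strongly convex function of one variable, started at rest. The constants $c$ and $K$ are absolute.

- The optimal constant tuning needs $\Theta(\sqrt\kappa/T_*)$ iterations per constant factor of accuracy, where $\Omega(T_*)=1/\sqrt\kappa$. This is $\Theta(\kappa^{3/4})$ for a Lipschitz Hessian, $\Theta(\kappa^{2/3})$ for a Lipschitz third derivative, and so on. For Gevrey order $\sigma$ it is $\Theta(\sqrt\kappa\log^\sigma\kappa)$.

- Decreasing damping is strictly better. Let $f$ be convex with an $L$-Lipschitz gradient and an $M$-Lipschitz Hessian, and let $|q_0-x^*|\le R$. With $\beta_k=k/(k+9)$ and $\gamma=1/(16(L+MR))$,
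$$f(q_k)-f(x^*)\le\frac{1024\,(L+MR)R^2}{(k+8)^2}.\tag{2}$$
If $f$ is $\mu$-strongly convex, capping the momentum gives relative accuracy $\varepsilon$ in $\mathcal O(\sqrt{(L+MR)/\mu}\,\log(2/\varepsilon))$ iterations.

*Related work:* Lessard et al. (2016) showed that Polyak's tuning can cycle. Goujaud et al. (2025) proved that no constant tuning accelerates on all smooth strongly convex functions. This was extended to one dimension by Fotopoulos et al. (2026) and refined by Pasechnyuk-Vilensky and Takáč (2026) and Hernanz (2026). For smooth convex functions, Ma and Zhang (2026) ruled out the rate $\mathcal O(1/k^2)$ for every predetermined schedule, while He and Zhang (2026) study randomized schedules. None of these obstructions bounds the higher derivatives and the initial error simultaneously. Liu et al. (2026) do so, and find the sharp radius of attraction for Hölder Hessians at a fixed step size.

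The closest work is Orvieto (2026). For constant parameters and a bounded initial function value, it proves the bounds $\mathcal O(\kappa^{3/4})$ for Lipschitz Hessians and $\mathcal O(\sqrt\kappa\log\kappa)$ for analytic functions. It also gives a matching lower bound for analytic functions in dimension three. Proposition 4 recovers these orders, with much worse numerical constants. To our knowledge, its other cases are new, including the optimality of $\kappa^{3/4}$, all higher finite orders, and the sharp dependence on the derivative bounds. Proposition 5 improves both upper bounds to $\mathcal O(\sqrt\kappa)$ for starting points in a fixed ball.

Several of our tools come from earlier work. Modified energies are classical (Hairer et al., 2006, Ch. IX), and building them from the numerical trajectory goes back to Skeel and Hardy (2001); see also Moan and Niesen (2013). Our periodic orbit is modeled on the cycles of Goujaud et al. (2025) and their projections to the line (Fotopoulos et al., 2026; Liu et al., 2026). Section 3 uses the corrected energy with which Orvieto (2025) proved acceleration on convex quadratics. Its error is a trapezoidal remainder, as exploited by Liu et al. (2026) and Orvieto (2026). The time weights follow Su et al. (2016) and Chambolle and Dossal (2015). A damping that decays like $1/t$ and then levels off was proposed by Muehlebach and Jordan (2021, Section 3).

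*Outline:* Section 2 treats constant parameters. It constructs a modified energy, locates the damping threshold, derives the optimal rate, and evaluates it in two examples. Section 3 treats decreasing damping and uses only Section 2.1. Section 4 concludes, and the appendices contain the longer proofs.

## 2 The Time-Invariant Case

### 2.1 Introduction

With $\gamma=T^2$ and $\beta_k=1-2d_kT\in[0,1)$, the iteration (1) reads
$$p_{k+1}=\beta_kp_k-T\nabla f(q_k),\qquad q_{k+1}=q_k+Tp_{k+1}.\tag{3}$$
We write $z_k=(q_k,p_k)$ and say that the method starts *at rest* if $p_0=0$. In this section the damping $d_k=d$ is constant. The energy is $H(q,p)=|p|^2/2+f(q)$. The undamped step, obtained for $\beta_k=1$, is an invertible map $\Phi$, and $z_{k+1}=\Phi(q_k,\beta_kp_k)$.

If $\|\nabla^2f\|\le L$ and the initial error is at most $B$, we replace $f$ by $(f(\sqrt{B/L}\,x)-\inf f)/B$. Both bounds then equal one, and we use these units throughout the section.

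For $r>0$ and $m=\lceil r\rceil$, let $[f]_r$ be the least constant such that
$$\|D^{m+1}f(x)-D^{m+1}f(y)\|\le[f]_r\,|x-y|^{r-m+1}\quad\text{for all }x,y,$$
in the multilinear operator norm. Thus $[f]_r$ measures $r$ derivatives of the Hessian.

Let $J$ be either the set of positive integers, or a set consisting of one real number $r>0$ and the positive integers below it. Fix nondecreasing numbers $b_r\ge1$, $r\in J$, and put $M_r=\lceil r\rceil!\,b_r^{\,r}$.

**Assumption 1.** The function $f:\mathbb R^n\to[0,\infty)$ satisfies $\|\nabla^2f\|\le1$ and $[f]_r\le M_r$ for all $r\in J$.

**Definition 1.** The class $\mathcal F_\kappa$ consists of the functions that satisfy Assumption 1, $f(0)=0$, and $\nabla^2f\succeq\mu I$ with $\mu=1/\kappa$. The *damping threshold* is
$$\Omega(T)=T\,\omega(T),\qquad \omega(T)=\min\Big\{1,\ \min_{r\in J}M_rT^r\Big\}.$$

On bounded sets of $T$, only finitely many $r$ matter. Hence $\omega$ is positive, continuous, and nondecreasing for $T>0$, and $\omega(1)=1$.

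We record a few facts for later use. If $f\ge0$ and $\|\nabla^2 f\|\le1$, then $|\nabla f|^2\le2f$, and therefore
$$|\nabla H|^2\le2H,\qquad|\langle\nabla f(q),p\rangle|\le H(q,p).\tag{4}$$
If also $f(0)=0$ and $\nabla^2f\succeq\mu I$ with $\mu\ge0$, then
$$\langle q,\nabla f(q)\rangle\ge f(q)+\tfrac\mu2|q|^2.\tag{5}$$

Next, suppose that $\beta_k=(t_k-1)/t_{k+1}$ with $t_k\ge1$. Constant damping corresponds to $t_k=1/(2dT)$. Define
$$Y_k=\tfrac14\big|q_k/T+(t_k-1)p_k\big|^2-\tfrac14t_k^2|p_k|^2.$$
The position update gives $Y_{k+1}=|q_k|^2/(4T^2)+t_{k+1}\langle q_k,p_{k+1}\rangle/(2T)$. Inserting the momentum update yields
$$Y_{k+1}-Y_k=\tfrac12\big(t_k-\tfrac12\big)|p_k|^2-\tfrac12t_{k+1}\langle q_k,\nabla f(q_k)\rangle.\tag{6}$$
Directly from the definition, we also have
$$-\tfrac12t_k^2H(z_k)\le Y_k\le\frac{|q_k|^2}{2T^2}+\tfrac12t_k^2H(z_k).\tag{7}$$

### 2.2 A modified energy

We replace the truncated series of backward error analysis by a finite sum along the undamped trajectory. For $j\in\mathbb Z$, let $(x_j,v_j)=\Phi^j(z)$. For an integer $m\ge1$, define
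$$\tilde H=\sum_{j=1}^mw_jG_j,\qquad w_j=\frac{(-1)^{j+1}}{j}\binom{2m}{m+j}\Big/\binom{2m}{m},$$
$$G_j(z)=\sum_{i=-j}^{j-1}f(x_i)+\sum_{|i|<j}\langle v_0,v_i\rangle-\sum_{i=1}^{j-1}\langle v_{-i},v_{j-i}\rangle.$$
We fix $K=2\cdot10^4$, and make no attempt to optimize this value.

**Proposition 1.** *Let Assumption 1 hold and let $0<KT\le1$. There is an $m$, depending only on $T$ and the bounds $M_r$, such that*
$$|\tilde H-H|\le\tfrac1{100}|\nabla H|^2,\qquad|\nabla_p(\tilde H-H)|\le\tfrac1{100}|\nabla H|\tag{8}$$
*everywhere, and*
$$|\tilde H(\Phi(z))-\tilde H(z)|\le\tfrac1{100}\,T\,\Omega(KT)\,|\nabla H(z)|^2\quad\text{whenever }|\nabla H(z)|\le2.\tag{9}$$

*Remarks:*

- The proof is given in Appendix A.
- The definition of $\tilde H$ involves only values and gradients of $f$. Higher derivatives enter only through the estimate (9), which is why one construction serves all regularity classes.

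### 2.3 The damping threshold

The next two propositions are proved in Appendices B and C.

**Proposition 2.** *Let Assumption 1 hold, and let $0<KT\le1$, $\Omega(KT)\le d\le1$, and $H(z_0)\le1$. Then*
$$\sum_{k\ge0}|\nabla H(z_k)|^2\le\frac{40\,H(z_0)}{dT}.$$
*If in addition $f\in\mathcal F_\kappa$ and $d\le1/\sqrt\kappa$, then $H(z_k)\le9e^{-dTk/6}H(z_0)$ for all $k\ge0$.*

**Proposition 3.** *There are absolute constants $c\in(0,1/2]$ and $\kappa_0\ge1$ with the following property. If $0<T\le2$ and $0<d\le\Omega(cT)$, then there are an entire function $f\in\mathcal F_{\kappa_0}$ of one variable and a point $|q_0|\le1$ such that (3), started at rest at $q_0$, does not converge to the minimizer.*

*Remarks:*

- The first part of Proposition 2 needs no convexity.
- The threshold has a mechanical interpretation. The particle advances about $T$ per step. The derivative bounds allow the force to carry a ripple of wavelength $T$ and amplitude $\Omega(T)$. If the iterates always sample this ripple where it pushes them forward, it cancels a damping of the same size.

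### 2.4 Characterizing the convergence rate

Let $T_*\in(0,1]$ be the unique solution of $\Omega(T_*)=1/\sqrt\kappa$, and put $N_*=\sqrt\kappa/T_*$.

**Proposition 4.** *Let $\kappa\ge\kappa_0$ and $n\ge1$.*

*(a) With $d=1/\sqrt\kappa$ and $T=T_*/K$, every $f\in\mathcal F_\kappa$ and every $z_0$ with $H(z_0)\le1$ satisfy*
$$H(z_k)\le9\exp\Big(-\frac{k}{6KN_*}\Big)H(z_0),\qquad k\ge0.$$

*(b) For every $T>0$ and every constant $\beta\in[0,1)$, there are $f\in\mathcal F_\kappa$ and a start at rest with $|q_0|\le1$, hence $H(z_0)\le1$, such that*
$$\limsup_{k\to\infty}|q_k|^{1/k}\ge1-\frac1{cN_*}.$$

*Proof.* Part (a) follows from Proposition 2. For part (b), it suffices to take $n=1$, since we may add $|y|^2/2$ in further coordinates that start at zero.

Consider $f(x)=hx^2/2$ with $h>0$ and $q_0=1$. Let $\lambda_1,\lambda_2$ be the roots of $\lambda^2-(1+\beta-T^2h)\lambda+\beta$, ordered so that $\varrho:=|\lambda_1|\ge|\lambda_2|$. Then
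$$(1-\lambda_1)(1-\lambda_2)=T^2h,\qquad q_k-\lambda_2q_{k-1}=\lambda_1^k(1-\lambda_2).$$
In particular $\lambda_2\ne1$, so $\limsup|q_k|^{1/k}\ge\varrho$.

If $T\ge2$, the choice $h=1$ gives a root below $-1$, and we are done. If $T<2$ and $d\le\Omega(cT)$, Proposition 3 applies. It remains to treat $d>\Omega(cT)$.

Take $h=\mu$. We may assume $\varrho<1$. We have $|1-\lambda_i|\ge1-\varrho$ for both roots, and $|1-\lambda_2|\ge1-\sqrt\beta\ge dT$. Therefore
$$1-\varrho\le\min\{T\sqrt\mu,\ T\mu/d\}.$$
If $cT\le T_*$, the first term is at most $1/(cN_*)$. If $cT>T_*$, then $d>cT\omega(T_*)=cT\sqrt\mu/T_*$, so the second term is at most $1/(cN_*)$. ∎

*Remarks:*

- The constants do not depend on $n$, $\kappa$, or the bounds $M_r$.
- Part (b) holds regardless of any prefactor, even one that depends on $f$.
- Since $T_*\to0$ as $\kappa\to\infty$, no constant tuning attains a rate of order $1/\sqrt\kappa$ on any of these classes. The terms neglected by Muehlebach and Jordan (2021) therefore affect the order of the rate.

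### 2.5 Example 1: Finitely many derivatives

Let $r>0$ be the largest element of $J$, and let $b_i=\rho\ge1$ for all $i\in J$. Then
$$\min\{1,\rho T\}^r\le\omega(T)\le\lceil r\rceil!\,\min\{1,\rho T\}^r.$$
Up to factors depending only on $r$, this gives
$$N_*\asymp\min\Big\{\kappa,\ \rho^{\frac r{r+1}}\,\kappa^{\frac12+\frac1{2r+2}}\Big\}.$$
For fixed $\rho$ and $r=1,2,3$, the exponents of $\kappa$ are $3/4$, $2/3$, and $5/8$.

The number $\rho$ compares the size of the initial region with the length over which the Hessian varies. Constant momentum improves on the order of gradient descent precisely when $\rho=o(\sqrt\kappa)$.

### 2.6 Example 2: Analytic and Gevrey functions

Let $J$ be the positive integers and $b_r=\rho\,r^{\sigma-1}$, with $\rho,\sigma\ge1$. The case $\sigma=1$ describes analytic functions. We have $(\rho r^\sigma/e)^r\le M_r\le(\rho r^\sigma)^r$. Minimizing over $r$ gives $\log(1/\omega(T))\asymp(\rho T)^{-1/\sigma}$ for small $\rho T$, while $\omega(T)=1$ for $\rho T\ge1$. Up to factors depending only on $\sigma$,
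$$N_*\asymp\min\Big\{\kappa,\ \rho\sqrt\kappa\,\log^\sigma\big(2+\sqrt\kappa/\rho\big)\Big\}.$$

## 3 The Time-Varying Case

The obstruction of Section 2 requires weak damping and a fast particle at the same time. If the Hessian is $M$-Lipschitz and the particle has speed $a$, the ripple has amplitude of order $M(Ta)^2$, while the friction has size $da$. Friction dominates when $MT^2a\lesssim d$.

A damping of order $1/t$, where $t=kT$, should reduce the speed to order $R/t$. Time then cancels from the condition, which becomes $MRT^2\lesssim1$. We now make this argument rigorous.

### 3.1 Characterizing the convergence rate

**Assumption 2.** The function $f$ satisfies $\mu I\preceq\nabla^2f\preceq I$ with $\mu\ge0$, and its Hessian is $M$-Lipschitz. The origin is a minimizer, and $f(0)=0$.

We use the schedule
$$\beta_k=\frac{t_k-1}{t_{k+1}},\qquad t_k=\min\Big\{1+\frac k8,\ \bar t\Big\},\qquad\bar t=\frac1{T\sqrt\mu},\tag{10}$$
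with $\bar t=\infty$ if $\mu=0$.

**Proposition 5.** *Let Assumption 2 hold, and let $|q_0|\le R$ and $p_0=0$. If $0<T\le1/4$ and $MRT^2\le3/16$, then the iterates of (3) with the schedule (10) satisfy*
$$f(q_k)\le\frac{|q_0|^2}{T^2t_k^2}\exp\Big(-\frac{kT\sqrt\mu}{28}\Big),\qquad k\ge0.$$

*Proof.* Write $g_k=\nabla f(q_k)$ and $H_k=H(z_k)$, and define
$$E(q,p)=H(q,p)-\tfrac T2\langle\nabla f(q),p\rangle,\qquad V_k=t_k^2E(z_k)+Y_k.$$
By (4), we have $|E-H|\le H/8$. Together with (7) and $t_0=1$, this gives
$$\tfrac38t_k^2H_k\le V_k\le\tfrac{13}8t_k^2H_k+\frac{|q_k|^2}{2T^2},\qquad V_0=f(q_0)+\frac{|q_0|^2}{4T^2}\le\frac{9|q_0|^2}{32T^2}.\tag{11}$$

The update (3) implies $|p_{k+1}|^2-|\beta_kp_k|^2=-T\langle g_k,p_{k+1}+\beta_kp_k\rangle$. Hence $E(z_{k+1})=E(q_k,\beta_kp_k)+e_k$, where
$$e_k=f(q_{k+1})-f(q_k)-\tfrac12\langle g_k+g_{k+1},q_{k+1}-q_k\rangle.$$
This is the error of the trapezoidal rule, so $|e_k|\le MT^3|p_{k+1}|^3/12$. Moreover, $|p_{k+1}|^2\le(1+T^2)\,2H_k\le\frac{17}8H_k$ and $t_{k+1}\le\frac98t_k$. It follows that
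$$t_{k+1}^2|e_k|\le\tfrac13MT^3t_k^2H_k^{3/2}.\tag{12}$$

Using $t_{k+1}\beta_k=t_k-1$ and (6), we obtain the identity
$$\begin{aligned}V_{k+1}-V_k={}&(t_{k+1}^2-t_k^2)f(q_k)-\tfrac12t_{k+1}\langle q_k,g_k\rangle\\&-\tfrac12\big(t_k-\tfrac12\big)|p_k|^2+\tfrac T2s_k\langle g_k,p_k\rangle+t_{k+1}^2e_k,\end{aligned}$$
where $s_k=t_k-(t_{k+1}-t_k)(t_k-1)\in[0,t_k]$.

Since $t_{k+1}^2-t_k^2\le t_{k+1}/4$, inequality (5) bounds the first line by $-\frac14t_k(f(q_k)+\mu|q_k|^2)$. The third term is at most $-\frac14t_k|p_k|^2$, and by (4) the fourth is at most $\frac18t_kH_k$. With (12), we conclude that
$$V_{k+1}-V_k\le-\tfrac18t_kH_k-\tfrac14t_k\mu|q_k|^2+\tfrac13MT^3t_k^2H_k^{3/2}.$$

Suppose that $V_k\le V_0$. Then (11) gives $t_k\sqrt{H_k}\le R/T$, so the last term is at most $\frac13MRT^2t_kH_k\le\frac1{16}t_kH_k$. Thus
$$V_{k+1}-V_k\le-\tfrac1{16}t_kH_k-\tfrac14t_k\mu|q_k|^2\le0.\tag{13}$$
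By induction, (13) holds for all $k$. For $\mu=0$, the claim now follows from (11).

For $\mu>0$, the equality $t_k=\bar t$ holds from some index $k_1\le8\bar t$ onward. For $k\ge k_1$, the relation $\mu\bar t^{\,2}=T^{-2}$ together with (11) and (13) gives
$$V_{k+1}\le\Big(1-\frac1{26\bar t}\Big)V_k.$$
Therefore $V_k\le V_0\exp(-(k-8\bar t)/(28\bar t))$ for all $k\ge0$. Since $\frac83\cdot\frac9{32}\cdot e^{2/7}<1$, the claim follows from (11). ∎

### 3.2 Implications for optimization algorithms

Let the gradient be $L$-Lipschitz, and apply Proposition 5 to $f/L$ with $T^2=\gamma L$ and $\gamma=1/(16(L+MR))$. For $\mu=0$, the schedule is $\beta_k=k/(k+9)$, and we obtain (2).

For $\mu>0$, we have $\bar t=4\sqrt{(L+MR)/\mu}$ and $\mu|q_0-x^*|^2\le2(f(q_0)-f(x^*))$. Hence, for $0<\varepsilon\le1$,
$$f(q_k)-f(x^*)\le\varepsilon\,\big(f(q_0)-f(x^*)\big)\quad\text{for all }k\ge112\sqrt{\frac{L+MR}\mu}\,\log\frac2\varepsilon.\tag{14}$$

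*Remarks:*

- For $L=M=R=1$, the bound (14) is of order $\sqrt\kappa\log(2/\varepsilon)$, whereas Proposition 4 shows that every constant tuning has order at least $\kappa^{3/4}$. Decreasing damping therefore gives a polynomial gain.
- If $MR=\mathcal O(L)$, the rates match the classical lower bounds for first-order methods in high dimension, which are attained by quadratics (Nesterov, 2004, Section 2.1).
- Suppose only $f(q_0)-f(x^*)\le B$ is known. Taking $R=\sqrt{2B/\mu}$ in (14) gives the order $\sqrt\kappa\,(1+\Gamma\sqrt\kappa)^{1/2}$, with $\Gamma=M\sqrt B/L^{3/2}$. This is the order obtained by Orvieto (2026). For globally Lipschitz Hessians, (14) is thus never worse in order, and it is better when the initial distance is smaller.
- The bound (2) is consistent with Ma and Zhang (2026), whose function class places no restriction on $MR$.

## 4 Conclusions

With constant parameters, the heavy-ball method is limited by a resonance between its time step and the fine structure of the objective function. The threshold $\Omega$ measures this effect up to absolute constants and determines the optimal rate in each of the regularity classes considered. Decreasing damping avoids the resonance, because the particle slows down as quickly as the friction weakens. A Lipschitz Hessian and a bounded initial distance then suffice for Nesterov's rates, without a shifted gradient or restarts. We have not determined the best dependence on $MR$ that a time-varying schedule can achieve.

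## Appendix A. Proof of Proposition 1

Fix $z=(q,p)$, and write $a=|\nabla H(z)|$ and $g_j=\nabla f(x_j)$. We assume $mT\le1/8$, which is verified in Step 4.

The weight $w_j$ is the derivative at zero of the Lagrange basis polynomial of the node $j$ among $-m,\dots,m$. Hence
$$\sum_{j=1}^mw_j\big(Q(j)-Q(-j)\big)=Q'(0)\quad\text{for all polynomials }Q\text{ with }\deg Q\le2m.\tag{15}$$
In particular, $\sum_j2jw_j=1$. Summing the identity $j\binom{2m}{m+j}=m\binom{2m-1}{m+j-1}-m\binom{2m-1}{m+j}$ gives $\sum_jj^2|w_j|=m/2$.

*Step 1: Comparison with $H$.* Induction on $|j|\le m$, forward and backward, gives
$$|v_j|,\ |g_j|\le2a,\qquad|v_j-p|,\ |x_j-q|\le2|j|Ta.\tag{16}$$
Let a dot denote the derivative with respect to $p$ in a unit direction $e$. Since $|\dot g_j|\le|\dot x_j|$, the same induction gives $|\dot v_j-e|\le2|j|T$ and $|\dot x_j|\le2|j|T$.

The difference $G_j-2jH$ consists of $2j$ terms $f(x_i)-f(q)$ and fewer than $3j$ terms $\pm(\langle v_i,v_l\rangle-|p|^2)$. These terms are bounded by $4jTa^2$ and $6jTa^2$, respectively. Their derivatives are bounded by $4jTa$ and $12jTa$. Summing with the weights $|w_j|$ yields
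$$|\tilde H-H|\le13mTa^2,\qquad|\nabla_p(\tilde H-H)|\le22mTa.\tag{17}$$

*Step 2: An exact formula for the energy change.* Applying $\Phi$ shifts all indices by one. The three sums in $G_j$ telescope to
$$\begin{aligned}G_j(\Phi(z))-G_j(z)&=f(x_j)-f(x_{-j})+\sum_{i=1-j}^j\langle v_1-v_0,v_i\rangle\\&=f(x_j)-f(x_{-j})-\langle g_0,x_j-x_{-j}\rangle.\end{aligned}$$
With $B(y)=f(q+y)-f(q)-\langle g_0,y\rangle$, we therefore have
$$\mathcal D:=\tilde H(\Phi(z))-\tilde H(z)=\sum_{j=1}^mw_j\big(B(x_j-q)-B(x_{-j}-q)\big).\tag{18}$$

*Step 3: Estimating the energy change.* Let $r\in J$, $m=\lceil r\rceil$, $b=b_r$, and $\tau=1/(8mb)$.

*Claim:* If $T\le\tau$ and $a\le2$, then $|\mathcal D|\le10m^4(T/\tau)^rT^2a^2$.

*Proof of the claim:* Let $P(y)=\sum_{i=2}^{m+1}D^if(q)[y,\dots,y]/i!$ be the Taylor polynomial of $B$. Assumption 1 gives $\|D^{i+2}f\|\le i!\,b^i$ for $0\le i<m$, and $\|\nabla^2B(y)-\nabla^2P(y)\|\le m(b|y|)^r$. With $\epsilon=m(T/\tau)^r$, it follows that
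$$|\nabla B(y)-\nabla P(y)|\le\epsilon|y|,\qquad|B(y)-P(y)|\le\epsilon|y|^2\qquad\text{for }|y|\le2mTa.\tag{19}$$

Define $y_j(s)$ and $u_j(s)$ for all $j\in\mathbb Z$ by $y_0=0$, $u_0=p$, and
$$u_{j+1}=u_j-s\big(g_0+\nabla P(y_j)\big),\qquad y_{j+1}=y_j+su_{j+1}.$$
These are polynomials in $s$. By induction on $i$, their coefficients of $s^i$ are polynomials in $j$ of degree at most $i$. Indeed, the first difference in $j$ of such a coefficient is a multilinear expression in lower coefficients, of degree at most $i-1$ in $j$.

The coefficients of $y_j$ vanish at $j=0$, and $P$ has no terms of degree below two. The coefficient of $s^i$ in $P(y_j)$ is therefore a polynomial in $j$ of degree at most $i$, with a double zero at $j=0$. By (15), the polynomial
$$\Delta(s)=\sum_{j=1}^mw_j\big(P(y_j(s))-P(y_{-j}(s))\big)$$
has no terms of degree $2m$ or lower.

For a polynomial $y=\sum_iy^{(i)}s^i$, put $\|y\|_\tau=\sum_i|y^{(i)}|\tau^i$. If $b\|y\|_\tau\le1/2$, the derivative bounds give
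$$\|\nabla P(y)\|_\tau\le2\|y\|_\tau,\qquad\|P(y)\|_\tau\le\|y\|_\tau^2.$$
The induction that gave (16) now shows, for $|j|\le m$, that $\|u_j\|_\tau\le2a$, $\|g_0+\nabla P(y_j)\|_\tau\le2a$, and $\|y_j\|_\tau\le2|j|\tau a\le1/(2b)$. Thus $\|\Delta\|_\tau\le4m\tau^2a^2$. Since $2m-1\ge r$,
$$|\Delta(T)|\le(T/\tau)^{2m+1}\,4m\tau^2a^2\le4\epsilon T^2a^2.$$

It remains to compare the two trajectories. As $y_j$ has no constant term, $|y_j(T)|\le2mTa$. Let $\delta_j=x_j-q-y_j(T)$ and $\delta=\max_{|j|\le m}|\delta_j|$. Then $\delta_0=\delta_{-1}=0$, and (19) gives
$$|\delta_{j+1}-2\delta_j+\delta_{j-1}|\le T^2(\delta+2\epsilon mTa),\qquad|j|\le m.$$
Summing twice yields $\delta\le m^2T^2(\delta+2\epsilon mTa)$, so $\delta\le\epsilon mTa$. Using $|\nabla B(y)|\le|y|$ and (19), we obtain
$$|B(x_j-q)-P(y_j(T))|\le6\epsilon m^2T^2a^2.$$
Hence $|\mathcal D-\Delta(T)|\le6\epsilon m^3T^2a^2$, which proves the claim.

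*Step 4: Choice of $m$.* If $\omega(KT)=1$, take $m=1$. Then (16), (18), and $|B(y)|\le|y|^2/2$ give $|\mathcal D|\le2T^2a^2$.

Otherwise, choose $r\in J$ with $M_r(KT)^r=\omega(KT)<1$, and take $m=\lceil r\rceil$. Since $m!\ge(m/e)^r$, we have $mb_rT\le e/K$, so the claim applies. Moreover,
$$m^4(8mb_rT)^r\le M_r(KT)^r.$$
This is immediate for $r\le1$. For $r>1$ it follows from $m^{4+r}\le(16e)^m\,m!$, $m\le2r$, and $8(16e)^2\le K$.

In both cases, $mT\le e/K$ and $|\mathcal D|\le10\,\omega(KT)T^2a^2=(10/K)\,T\,\Omega(KT)a^2$. This proves (9), and (17) gives (8). ∎

## Appendix B. Proof of Proposition 2

Write $g_k=\nabla f(q_k)$, $H_k=H(z_k)$, and $a_k=|\nabla H(z_k)|$. Replacing $p_k$ by $\beta p_k$ lowers $H$ by at least $dT|p_k|^2$ and does not increase $|\nabla H|$. By (8), it changes $\tilde H-H$ by at most $\frac2{100}dTa_k^2$. Combining this with (9) and $\Omega(KT)\le d$, we find
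$$\tilde H(z_{k+1})-\tilde H(z_k)\le-dT|p_k|^2+\tfrac3{100}dTa_k^2\qquad\text{if }a_k\le2.\tag{20}$$

For the first statement, let $W_k=\tilde H(z_k)+\frac d8\langle g_k,p_k\rangle$. By (4) and (8), we have $|W_k-H_k|\le H_k/4$. Since $d\le1$,
$$\begin{aligned}\langle g_{k+1},p_{k+1}\rangle-\langle g_k,p_k\rangle&\le T|p_{k+1}|^2-T|g_k|^2+2T|g_k||p_k|\\&\le T\big(6|p_k|^2-\tfrac12|g_k|^2\big).\end{aligned}$$
If $W_k\le W_0$, then $H_k\le5/3$ and $a_k\le2$. In that case, (20) gives $W_{k+1}-W_k\le-dTa_k^2/32$. By induction, this inequality and (20) hold for all $k$. Summing over $k$ proves the first statement.

For the second statement, let $t=1/(2dT)$ and $V_k=t^2\tilde H(z_k)+Y_k/2$. From (7), (8), and $d^2\le\mu$, we obtain
$$\tfrac12t^2H_k\le V_k\le\tfrac32t^2\big(H_k+\mu|q_k|^2\big).$$
By (4), (5), (6), and (20),
$$\begin{aligned}V_{k+1}-V_k&\le-\tfrac t4|p_k|^2-\tfrac t4f(q_k)-\tfrac t8\mu|q_k|^2+\tfrac3{100}tH_k\\&\le-\tfrac t8\big(H_k+\mu|q_k|^2\big)\le-\tfrac{dT}6V_k.\end{aligned}$$
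Finally, $\mu|q_0|^2\le2H_0$ gives $V_0\le\frac92t^2H_0$, and the result follows. ∎

## Appendix C. Proof of Proposition 3

We first construct a periodic orbit. A winding argument then produces a nonconvergent trajectory that starts at rest.

Let $\theta_0>0$ be a small absolute constant. Choose an integer $N$ such that $\theta=2\pi/N$ lies in $[\theta_0T/4,\theta_0T/2]$. Put
$$\xi=2dT=1-\beta,\qquad\eta=\xi/\theta^2,\qquad\lambda=\sqrt\beta\,e^{i(\theta+\xi)}.$$
Since $d\le cT$, we have $\eta\le32c/\theta_0^2$. We choose $\theta_0$ first and $c$ afterwards, so that both $\theta$ and $\eta$ are as small as needed. The constants in $C$ and $\mathcal O(\cdot)$ depend on neither choice.

*Step 1: A ripple.* Let $\alpha_k=\theta(k+1/4)$, and call the numbers $\cos\alpha_k$, $0\le k<N$, *nodes*. When the angles $\alpha_k$ are reflected into $[0,\pi]$, they become distinct elements of $\theta/4+(\theta/2)\mathbb Z$. Let $\mathcal M$ be the set of $k$ with $|\cos\alpha_k|\le1/2$. Each node with index in $\mathcal M$ has distance at least $\theta/4$ from every other node, and $|\mathcal M|\ge N/4$.

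With $\psi(y)=(\sin y/y)^2$, define
$$S(x)=\sum_{k\in\mathcal M}\operatorname{sign}(\sin\alpha_k)\,\psi\big(40(x-\cos\alpha_k)/\theta\big).$$
The separation of the nodes and $\psi(y)\le\min\{1,y^{-2}\}$ give $|S|\le2$ on $\mathbb R$. At any node, the terms centered at other nodes contribute at most $2\sum_{j\ge1}(10j)^{-2}<0.04$. Hence
$$\frac1N\sum_{k=0}^{N-1}S(\cos\alpha_k)\sin\alpha_k\ge\frac14\cdot\frac{\sqrt3}2-0.04\ge\frac16.\tag{21}$$

Bernstein's inequality states that an entire function of exponential type at most $\nu$, bounded by $A$ on $\mathbb R$, has derivative bounded by $\nu A$ on $\mathbb R$ (Boas, 1954, Ch. 11). Applied repeatedly, it gives $|S^{(l)}|\le2(80/\theta)^l$ for all $l\ge0$.

For $u=(u_1,u_2)\in\mathbb R^2$, set
$$U(x)=u_1\sin x+u_2\big(S(x)-S(0)\big),\qquad\Lambda u=\frac iN\sum_{k=0}^{N-1}e^{-i\alpha_k}U(\cos\alpha_k)\in\mathbb C.$$
The real-linear map $\Lambda$ has matrix entries of size at most two. The average of $\cos\alpha_k\sin(\cos\alpha_k)$ is at least $(\sin1)/2>0.4$. The average of $\sin\alpha_k\sin(\cos\alpha_k)$ is $\mathcal O(\theta)$, since it is a Riemann sum for a vanishing integral. With (21), this gives $|\det\Lambda|\ge1/20$ and $\|\Lambda^{-1}\|\le80$. From now on we restrict to $|u|\le240$, so that $|U^{(l)}|\le C(80/\theta)^l$ for all $l\ge0$.

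*Step 2: The objective function.* Define $f$ by $f(0)=0$ and
$$T^2f'(x)=|1-\lambda|^2x+\xi\,(\operatorname{Im}\lambda)\,U(x).$$
The number $h=|1-\lambda|^2/T^2$ lies between $\theta^2/(2T^2)$ and $2\theta^2/T^2$. Since $0<\operatorname{Im}\lambda\le2\theta$,
$$|(f''-h)^{(l)}|\le C\eta h\,(80/\theta)^l,\qquad l\ge0.\tag{22}$$
Thus $1/\kappa_0\le f''\le1$ with $\kappa_0=64/\theta_0^2$, and the minimizer is the origin.

Represent the state by $\zeta_k\in\mathbb C$, where $q_k=\operatorname{Re}\zeta_k$ and $q_{k-1}=\operatorname{Re}(\zeta_k/\lambda)$. Because $1+\beta-|1-\lambda|^2=2\operatorname{Re}\lambda$, the iteration becomes
$$\zeta_{k+1}=F(\zeta_k),\qquad F(\zeta)=\lambda\big(\zeta+i\xi\,U(\operatorname{Re}\zeta)\big).$$
The map $F$ is a shear followed by multiplication by $\lambda$. It is therefore a homeomorphism of $\mathbb C$, and $F(0)=0$. The states at rest form a line through the origin.

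*Step 3: A periodic orbit.* Start at $\zeta_0=e^{i\alpha_0}$ and write $\zeta_k=e^{i\alpha_k}(1+\epsilon_k)$. The number $\varsigma=(e^{i\theta}/\lambda-1)/\xi$ satisfies $|\varsigma|\le2$, and
$$\epsilon_{k+1}-\epsilon_k=\xi\big(ie^{-i\alpha_k}U(q_k)-\varsigma(1+\epsilon_{k+1})\big),\qquad\epsilon_0=0.$$
Since $N\xi=2\pi\eta\theta$, we have $|\epsilon_k|\le C\eta\theta$ for $k\le N$. The bound on $U'$ then gives $U(q_k)=U(\cos\alpha_k)+\mathcal O(\eta)$. Summing over one period yields
$$\frac{\epsilon_N}{N\xi}=\Lambda u-\varsigma+\mathcal O(\eta),$$
uniformly in $|u|\le240$.

The continuous map $u\mapsto u-\Lambda^{-1}\big(\epsilon_N/(N\xi)\big)$ therefore sends this disc into itself. By Brouwer's theorem it has a fixed point, at which $\epsilon_N=0$. We fix this $u$. Then $Z=e^{i\alpha_0}$ satisfies $F^N(Z)=Z$.

*Step 4: A nonconvergent start at rest.* Let $\bar U=\sup_{\mathbb R}|U|$. Since $U(0)=0$, we have $|\xi U(\operatorname{Re}\zeta)/\zeta|\le C\eta\theta\le1/2$ for $\zeta\neq0$. The angle through which $F$ turns a point,
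$$\vartheta(\zeta)=\theta+\xi+\operatorname{Arg}\big(1+i\xi U(\operatorname{Re}\zeta)/\zeta\big),$$
is therefore continuous on $\mathbb C\setminus\{0\}$. It satisfies $|\vartheta(\zeta)-\theta-\xi|\le2\xi\bar U/|\zeta|$. Its sum over one period of $Z$ is a multiple of $2\pi$ and equals $2\pi+\mathcal O(\eta\theta)$. This sum is thus exactly $2\pi$.

Put $A_1=2+4\bar U$ and $A_0=e^{15}(A_1+15\bar U)$. Let $\ell$ be a multiple of $N$ with $14\le\ell\xi\le15$. We use three properties.

1. If $|\zeta|\ge A_1$, then $\vartheta(\zeta)\ge\theta+\xi/2$.
2. If $|\zeta|\ge A_1$, then $|F^{-1}(\zeta)|\ge A_1$. This follows from $|F(\zeta)|\le(1-\xi/2)(|\zeta|+\xi\bar U)$.
3. If $|\zeta|\le A_1$, then $|F^{-\ell}(\zeta)|\le A_0$. This follows by iterating $|F^{-1}(\zeta)|\le|\zeta|/\sqrt\beta+\xi\bar U$.

Let $I$ be the diameter of the closed disc $|\zeta|\le A_0$ that consists of states at rest. Suppose, for a contradiction, that every trajectory starting in $I$ converges to the origin.

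Since $0<\beta<1$ and $0<T^2f''(0)<2$, the linearization at the origin is asymptotically stable. A quadratic Lyapunov function provides an open ellipse $\mathcal E$, centered at the origin, with $F(\mathcal E)\subset\mathcal E$ and on which all trajectories converge to zero. In particular, $Z\notin\mathcal E$. The open sets $F^{-j}(\mathcal E)$ increase with $j$ and cover the compact set $I$. Hence $I\subset F^{-j}(\mathcal E)$ for some multiple $j$ of $N$.

The ray $\{sZ:s\ge1\}$ avoids $\mathcal E$. Its image under $F^{-j}$ is an unbounded curve that starts at $Z$ and avoids $F^{-j}(\mathcal E)$. Let $\chi:[0,1]\to\mathbb C$ be the part of this curve up to its first point of modulus $A_1$, and let $\tilde\chi=F^{-\ell}\circ\chi$. The curve $\tilde\chi$ also starts at $Z$, and it avoids $F^{-j-\ell}(\mathcal E)\supset I$.

By property 3, both curves lie in the disc $|\zeta|\le A_0$. Since they avoid its diameter $I$, the argument changes by less than $\pi$ in absolute value along each of them.

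On the other hand, let $\Theta(\zeta)=\sum_{k=0}^{\ell-1}\vartheta(F^k(\zeta))$. Then $\arg\tilde\chi+\Theta\circ\tilde\chi$ is a continuous argument of $\chi$. The two changes of argument therefore differ by $\Theta(\tilde\chi(1))-\Theta(Z)$. We have $\Theta(Z)=\ell\theta$, while properties 1 and 2 give
$$\Theta(\tilde\chi(1))\ge\ell\theta+\ell\xi/2\ge\ell\theta+7.$$
Since $7>2\pi$, this is a contradiction. Some start at rest with $|q_0|\le A_0$ therefore does not converge to the origin.

*Step 5: Rescaling.* Replace $f$ by $\hat f(x)=f(A_0x)/A_0^2$. This divides the trajectory by $A_0$ and preserves the curvature bounds, so the starting point now satisfies $|q_0|\le1$.

A function bounded by $A$, with derivative bounded by $A\nu$, has $s$-Hölder constant at most $2A\nu^s$ for $0<s\le1$. Together with (22), this gives, for all $r>0$,
$$[\hat f]_r\le C\eta\,(80A_0/\theta)^r\le C'\,\frac dT\Big(\frac{C'}T\Big)^r,$$
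where $C'$ depends on $\theta_0$ but not on $c$. We require in addition that $c\le1/C'$. For every $r\in J$, the hypothesis gives $d\le\Omega(cT)\le cT\,M_r(cT)^r$, and hence $[\hat f]_r\le M_r$. Thus $\hat f\in\mathcal F_{\kappa_0}$. ∎
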